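\documentclass[preprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hG}{\hat{G}}
\begin{document}

\title{Phase coexistence in the modified thermodynamics of Kerr-AdS black holes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Kerr-AdS black holes can coexist in the modified thermodynamics associated with rotating observers. We allow any dimension $D\ge4$ and arbitrary spins. Among black holes of negative free energy, two distinct locally stable states with the same temperature and angular velocities exist if and only if $D=5$. In four dimensions we solve the equal area law in closed form, $\hT=(1+2l^2\hO^2)/(4\pi l^2\hO)$, and show that both phases of the previously reported van der Waals-like transition are unstable. In five dimensions we find a continuous transition between locally stable phases, at which the two angular momenta become unequal although the angular velocities are equal. Its critical line and exponents are obtained exactly. For $D\ge6$ we prove that the locally stable state is unique. The four-dimensional $(P,\hat V)$ section is also solved without a slow rotation expansion.
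\end{abstract}
\maketitle

\section{Introduction}

Black holes in anti-de Sitter (AdS) space undergo phase transitions much as ordinary matter does. The first example was the Hawking-Page transition \cite{HP}. Transitions of liquid-gas type were found later for charged and rotating black holes \cite{CEJM,CCK,TWY,GKM}. For the standard thermodynamics of Kerr-AdS, local stability has been studied in all dimensions \cite{D}, and exact results are known for the critical point \cite{WCL} and the coexistence curve \cite{LLT}.

Kerr-AdS has a second first law. In four dimensions its energy is $m/\Xi^{3/2}$ \cite{CJK} instead of $m/\Xi^2$, and Gao, Di and Gao \cite{GDG} showed that it belongs to observers who rotate at infinity. Campos, Baldiotti and Molina \cite{CBM} developed this description and extended it to higher dimensions, and Ballik \cite{B} gave a geometric account of its integrability. Its phase structure was studied by Liu, Wu and Zhang \cite{LWZ} in four dimensions. They located a critical point on the $(\hO,J)$ section, obtained mean field exponents from a Taylor expansion, and interpreted the result as a van der Waals transition with $\hO$ as the pressure. They treated the $(P,\hat V)$ section to lowest order in $J^2$. The stability of the phases was not examined.

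Here we study the coexistence problem globally, for all $D\ge4$ and all spins. Let $\hG$ be the free energy at fixed temperature $\hT$ and angular velocities $\hO_i$, with $\hG=0$ for thermal AdS. Our results are the following.

$\bullet$ For $D=4$, the states selected by the equal area law are given by eqs.~(\ref{coex4}) and (\ref{order4}) at every temperature. Both are unstable. There is at most one locally stable black hole for each $(\hT,\hO)$.

$\bullet$ For $D=5$, two locally stable black holes with $\hG<0$ and $J_1\ne J_2$ coexist in an open region of the plane $\hO_1=\hO_2$. They merge on a line of continuous transitions.

$\bullet$ For $D\ge6$, there is at most one locally stable black hole with $\hG<0$ for each $(\hT,\hO_i)$.

Sections II and III set up the standard and the modified thermodynamics. The three statements are proved in section IV. Section V treats the $(P,\hat V)$ section, and section VI contains a discussion.

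\section{Kerr-AdS black hole thermodynamics}

Put $n=D-2$. A Kerr-AdS black hole has a horizon radius $r_+$ and $N=\lfloor (n+1)/2\rfloor$ rotation parameters $a_i$. We set the AdS radius $l$ to one until section V, so that $|a_i|<1$, and write
\begin{equation}
z=r_+^2,\quad x_i=a_i^2,\quad p_i=\frac{x_i}{z},\quad v_i=\frac{p_i}{1+p_i},\quad \Xi_i=1-x_i,\quad X=\Big(\prod_i\Xi_i\Big)^{1/n}.
\end{equation}
Let $\mathcal A$ be the area of the unit $n$-sphere. For both even and odd $D$, the quantities of Gibbons, Perry and Pope \cite{GPP} take the form
\begin{gather}
S=\frac{\mathcal A\,z^{n/2}}{4X^n}\prod_i(1+p_i),\qquad
T=\frac{(n+1)z+n-1-2(1+z)\sum_iv_i}{4\pi r_+},\\
J_i=\frac{\mu a_i}{\Xi_i},\qquad M=\frac n2\mu+\sum_ia_iJ_i,\qquad
\mu\equiv\frac{m\mathcal A}{4\pi X^n}=\frac{(1+z)S}{2\pi r_+},\\
\Omega_i=\omega_i+a_i,\qquad \omega_i=\frac{a_i\Xi_i}{z+x_i}.
\end{gather}
Here $m$ is the mass parameter. The angular velocities $\Omega_i$ refer to the non-rotating frame, and the $\omega_i$ to the Boyer-Lindquist frame. The first law is $\delta M=T\delta S+\sum\Omega_i\delta J_i$. Every point with $z>1$ and $|a_i|<1$ is a black hole with $T>0$, because $(1+z)v_i<1$.

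\section{Modified black hole thermodynamics}

We rederive the modified first law \cite{GDG,CBM} in the form needed below. The charge of the Boyer-Lindquist vector $\partial_t$ is $n\mu/2$. Since $\sum J_i\delta a_i=-\frac n2\mu\,\delta\ln X$, the standard first law gives
\begin{equation}
T\delta S+\sum_i\omega_i\delta J_i=\frac n2(\delta\mu-\mu\,\delta\ln X).
\end{equation}
Hence the charge of $f\partial_t$ obeys a first law with potentials $fT$ and $f\omega_i$ exactly when $fX$ is constant. Taking $f=1$ for static black holes, we get
\begin{equation}
\hM=\frac{n\mu}{2X},\quad \hT=\frac TX,\quad \hO_i=\frac{\omega_i}{X},\qquad
\delta\hM=\hT\delta S+\sum_i\hO_i\delta J_i .
\end{equation}
For $D=4$ this is $\hM=m/\Xi^{3/2}$. The free energy is
\begin{equation}
\hG=\hM-\hT S-\sum_i\hO_iJ_i=\frac{(1-z)S}{4\pi r_+X},\qquad
\delta\hG=-S\delta\hT-\sum_iJ_i\delta\hO_i.\label{G}
\end{equation}
A black hole therefore lies below thermal AdS exactly when $z>1$.

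\section{Phase structure on $(\hO,J)$ section}

In a bath with given $\hT$ and $\hO_i$, the equilibrium states are the stationary points of
\begin{equation}
\mathcal G(S,J_i)=\hM(S,J_i)-\hT S-\sum_i\hO_iJ_i .
\end{equation}
We call a state \emph{stable} if the Hessian of $\hM(S,J_i)$ is positive definite. This is the usual local criterion \cite{D}. No global criterion is available in a rotating bath. Indeed, as $a_1\to1$ with the other parameters fixed, $J_1\sim\Xi_1^{-2}$ while $\hM\sim\Xi_1^{-1-1/n}$, so $\mathcal G$ is unbounded below if $\hO_1>0$.

\subsection{Law of equal area and order parameter in four dimensions}

Let $s=S/\pi$, $\hO>0$ and $w=\hO^2$. Since $\hM^2=M^2-J^2$, the mass formula of \cite{CCK} becomes
\begin{equation}
\hM^2=\frac{s(1+s)^2}{4}+\frac{J^2}{s}.\label{mass4}
\end{equation}
Thus $\hM$ is strictly convex in $J$, and $\hO=J/(s\hM)$. Eliminating $J$ gives
\begin{equation}
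H(s)\equiv\hM-\hO J=\frac{s(1+s)^2}{4\hM}=\frac{1+s}{2}\sqrt{s(1-ws)},\qquad 0<s<1/w.
\end{equation}
We have $\pi\hT=H'(s)$, and stability is equivalent to $H''>0$. Differentiation yields
\begin{equation}
H''=\frac{\varphi(ws)-w}{8w\,[s(1-ws)]^{3/2}},\qquad \varphi(v)=v(3-12v+8v^2).
\end{equation}
On $(0,1)$, $\varphi$ rises from zero to its maximum $w_c=(\sqrt2-1)/2$, falls through zero, and then stays negative. So the stable states form one interval in $s$ if $w<w_c$, and there are none otherwise. As $\hT$ increases on this interval, \emph{there is at most one stable black hole for each $(\hT,\hO)$}. The same holds at $\hO=0$, where the interval is $s>1/3$.

The equal area law selects two states with the same $\hT$, $\hO$ and $\hG$, that is, a double tangent of $H$. For $w\ge w_c$ there is none. For $w<w_c$, a state on the middle branch has lower $\hG$ than a state on an outer branch at the same temperature. The difference of $\hG$ between the two outer branches is strictly monotonic in $\hT$, by eq.~(\ref{G}). Hence there is at most one double tangent.

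It is given by the polynomial identity
\begin{equation}
\Big[\frac{\hO}{2}+\Big(\hO+\frac1{2\hO}\Big)s\Big]^2-4H^2=w\Big(s^2-\sigma s+\frac12\Big)^2,\qquad \sigma=\frac1{2w}-1.\label{id4}
\end{equation}
The quadratic on the right has two distinct roots $s_\pm$ in $(0,1/w)$ exactly when $\sigma>\sqrt2$, which means $w<w_c$. The equal area curve is therefore
\begin{equation}
\hT=\frac{1+2\hO^2}{4\pi\hO},\qquad \hG=\frac{\hO}{4},\qquad s_\pm=\frac{\sigma\pm\sqrt{\sigma^2-2}}{2}.\label{coex4}
\end{equation}
At the roots $2H=\hO(1+s)^2$, so $J=\hO s\hM=s^2/2$. The order parameter of \cite{LWZ} is then
\begin{equation}
\eta=\frac{J_+-J_-}{2}=\frac{\sigma\sqrt{\sigma^2-2}}{4},\qquad J_+J_-=\frac1{16}.\label{order4}
\end{equation}
The curve ends at $J_c=1/4$ and $\hT_c=\sqrt{1+\sqrt2}/2\pi$, with slope ${\rm d}\hO/{\rm d}\hT=-\sqrt2\pi$. These values agree with the critical point and the coefficient $c_{10}$ of \cite{LWZ}.

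By eq.~(\ref{id4}), the double tangent lies \emph{above} $H$. So $s_\pm$ are nondegenerate maxima of $H-\pi\hT s$, and both states are unstable. The swallowtail is that of a fluid turned upside down. Ref.~\cite{LWZ} used $+J\,{\rm d}\hO$ in the differential of the free energy, whereas the first law requires the sign in eq.~(\ref{G}). This sign does not affect the equal area law or the exponents, but it decides which branches are stable.

\subsection{Stability condition in higher dimensions}

For the rest of this section $n\ge3$ and $z>1$. Define
\begin{equation}
d_i=1-p_i-3x_i-x_ip_i=\frac{(x_*-x_i)(x_i+x_*+1+3z)}{z},
\end{equation}
where $x_*\in(0,1/3)$ solves $x^2+(1+3z)x=z$. We describe a variation by $\zeta=\delta\ln z$, $\chi=\delta\ln X$ and $\delta a_i=a_i\Xi_it_i$. Then $n\chi=-2\sum x_it_i$, and
\begin{align}
\delta\ln\hO_i&=\frac{d_it_i-\zeta}{1+p_i}-\chi,\label{dO}\\
\delta\ln S&=\Big(\frac n2-\sum v_i\Big)\zeta+2(1+z)\sum v_it_i,\\
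\delta\ln\frac{J_i}{S}&=\frac{z-1}{2(z+1)}\zeta+(1+x_i)t_i .
\end{align}
The Jacobian of $(\ln S,\ln J_i)$ with respect to $(\zeta,t_i)$ is
\begin{equation}
\Big[\frac n2-\sum_i\frac{x_i}{1+x_i}\Big]\prod_i(1+x_i)>0.\label{jacSJ}
\end{equation}
In particular $(S,J_i)$ are local coordinates.

\subsubsection{A necessary condition}

\emph{A stable state has at most one $d_i\le0$.} Suppose that $x_1\ge x_2\ge x_*$. Take $\zeta=0$, $t_1=1/v_1$, $t_2=-1/v_2$, and all other $t_i=0$. Then $\delta S=0$, and the Hessian evaluated on this variation is
\begin{equation}
\sum_i\delta\hO_i\,\delta J_i=\frac\mu X\Big[\sum_{i=1,2}\frac{(1+x_i)d_i}{p_i}+\frac2n(x_1-x_2)^2\Big].
\end{equation}
This is not positive, because $d_2\le0$, $d_1\le-3(x_1-x_2)$ and $p_1<1$.

\subsubsection{Determinant of the Hessian}

It is convenient to use
\begin{equation}
g=\ln(-\hG)=\frac{n-1}{2}\ln z+\ln(z-1)-(n+1)\ln X+\sum_i\ln(1+p_i)+{\rm const}.
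\end{equation}
We regard $X$ as an independent variable, subject to
\begin{equation}
\mathcal C\equiv n\ln X-\sum_i\ln\Xi_i=0.
\end{equation}
At fixed $\hO_i$, eq.~(\ref{dO}) gives $t_i=[(1+p_i)\chi+\zeta]/d_i$, and hence $\delta\ln(1+p_i)=p_i[(1+x_i)\zeta+2(1-x_i)\chi]/d_i$. With $A=\sum x_i/d_i$ and $B=\sum x_i^2/d_i$ we obtain
\begin{align}
\delta g&=\Big[\frac{n+1}2+\frac1{z-1}+\frac{A+B}{z}\Big]\zeta-\Big[n+1-\frac{2(A-B)}{z}\Big]\chi,\label{dg}\\
\delta\mathcal C&=2A\,\zeta+\Big[n+2A+\frac{2B}{z}\Big]\chi.\label{dC}
\end{align}
Let $\mathcal D$ be the determinant of this $2\times2$ system. By the Schur complement formula, the Jacobian of $(g,\ln\hO_i)$ with respect to $(\zeta,t_i)$ is $n^{-1}\mathcal D\prod_i[d_i/(1+p_i)]$. Eqs.~(\ref{G}) and (\ref{jacSJ}) then show that the determinant of the Hessian is a smooth positive multiple of
\begin{equation}
\mathcal J=\mathcal D\prod_id_i .
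\end{equation}

To simplify $\mathcal D$, write
\begin{equation}
B=x_*A-\rho,\qquad 0\le\rho=\sum_i\frac{zx_i}{x_i+x_*+1+3z}\le\frac13\sum_ix_i .\label{rho}
\end{equation}
The terms in $A^2$ cancel by the definition of $x_*$, which leaves
\begin{gather}
\mathcal D=n'c'+KA,\qquad n'=n-\frac{2\rho}{z},\qquad c'=\frac{n'+1}{2}+\frac1{z-1},\label{Dlin}\\
K=2\Big(1+\frac{x_*}{z}\Big)c'+\frac{n'(1+x_*)}{z}+2(n'+1).
\end{gather}
So $\mathcal J$ is smooth, and its relation to the Hessian extends by continuity to $d_i=0$ and to $a_i=0$.

Suppose that at most one $d_i$ is negative. Then $\sum x_i<(N+2)/3$, so $n'>(8n-5)/9$, and $n'$, $c'$, $K$ are positive. Eq.~(\ref{Dlin}) has two consequences.

(a) If no $d_i$ is negative and at most one vanishes, then $\mathcal J>0$.

(b) If exactly one $d_i$ is negative and exactly one vanishes, then $\mathcal J<0$.

The region where all $d_i>0$ is connected. It contains the static black holes with $z>1$, whose Hessian is diagonal and positive. By (a), this whole region is stable.

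\subsection{Symmetry breaking in five dimensions}

\subsubsection{Coexisting states}

Let $n=3$ and $\hO_1=\hO_2=\hO>0$. The equation $\omega_1=\omega_2$ factorizes as
\begin{equation}
(a_1-a_2)\big[z(1-a_1^2-a_1a_2-a_2^2)-a_1a_2(1+a_1a_2)\big]=0.\label{fac}
\end{equation}
Besides the symmetric branch $a_1=a_2$ there is an asymmetric one. With $k=a_1a_2/z$ it is given by
\begin{equation}
(a_1+a_2)^2=(1-k)(1+kz),\qquad (a_1-a_2)^2=1-k-k(3+k)z,\label{broken}
\end{equation}
for $0<k<k_c(z)$, where $k_c$ is the positive zero of the last expression. On this branch $\omega_i(a_1+a_2)=k(1+kz)$ and $(1+z)(v_1+v_2)=1-kz$. Hence
\begin{equation}
X^3=k(1+z)(1+kz),\qquad \hT=\frac{(2+k)\sqrt z}{2\pi X},\qquad \hO=\frac kX\sqrt{\frac{1+kz}{1-k}} .\label{eos5}
\end{equation}
Each pair $(z,k)$ gives two states, related by $J_1\leftrightarrow J_2$, with the same $\hT$, $\hO$ and $\hG<0$. We show that \emph{they are stable if and only if}
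\begin{equation}
k(2-k)(3z^2-6z-1)>8.\label{stab5}
\end{equation}

Differentiating eq.~(\ref{eos5}) gives
\begin{equation}
\frac{\partial(\ln\hT,\ln\hO)}{\partial(\ln z,\ln k)}=\frac{8-k(2-k)(3z^2-6z-1)}{12(1+z)(1+kz)(1-k)(2+k)}.\label{jac5}
\end{equation}
On the connected sheet $a_1>a_2$, the function $\hO_1-\hO_2$ has a nonzero transverse derivative, since the bracket in eq.~(\ref{fac}) has a positive $z$ derivative. So $\mathcal J$ equals (\ref{jac5}) times a factor of constant sign. To find the sign, let $z\to\infty$ with $a_1a_2\in(0,1/3)$ fixed. Then (\ref{stab5}) holds, $\mathcal D\to6+12A$, and
\begin{equation}
\mathcal J\to6(1-x_1-x_2-3x_1x_2)=6a_1a_2(1-3a_1a_2)>0.
\end{equation}
Thus $\mathcal J>0$ is equivalent to (\ref{stab5}), which is therefore necessary for stability.

At $k=k_c$ the two branches meet, and $d_1=d_2=0$. Such a point lies on the boundary of the stable region $d_1,d_2>0$, so its Hessian is positive semidefinite. The gradient of $\mathcal J=n'c'd_1d_2+K(x_1d_2+x_2d_1)$ is nonzero there, so exactly one eigenvalue vanishes. Nearby states with $\mathcal J>0$ are therefore stable. Finally, (\ref{stab5}) is preserved when $k$ increases to $k_c$ at fixed $z$. No eigenvalue changes sign along this path, which proves sufficiency.

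\subsubsection{Critical line and critical exponents}

The two stable states merge on the line obtained by inserting
\begin{equation}
z=\frac{1-k}{k(3+k)},\qquad 0<k<k_*,\label{line}
\end{equation}
into eq.~(\ref{eos5}). On this line (\ref{stab5}) reads
\begin{equation}
k^5-2k^4-14k^3-12k^2-123k+6>0.
\end{equation}
The polynomial decreases on $(0,1)$, and $k_*\approx0.0485$ is its root. So the critical black holes have $r_+$ larger than about $2.54$.

The order parameter is $\eta=(J_1-J_2)/2$, and its conjugate field is $\Delta=\hO_1-\hO_2$. By eq.~(\ref{dO}), the null direction of the Hessian on the critical line is $\zeta=0$, $t_1=-t_2$, which changes only $\eta$. We may therefore minimize $\mathcal G$ locally over $S$ and $J_1+J_2$. The result is an analytic function
\begin{equation}
\mathcal G=L_0+L_2\eta^2+L_4\eta^4+O(\eta^6)-\Delta\,\eta,
\end{equation}
whose coefficients depend on $\hT$ and $\hO=(\hO_1+\hO_2)/2$.

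The coefficient $L_2$ is a positive multiple of $\mathcal J$ on the symmetric branch, so it has a simple zero on the critical line. On the asymmetric branch $L_2+2L_4\eta^2=O(\eta^4)$. By eq.~(\ref{broken}), $\eta^2$ is a smooth function of $(z,k)$ there. It is also a smooth function of $(\hT,\hO)$, because (\ref{jac5}) is nonzero for $k<k_*$. Hence $\eta^2=O(L_2)$, which forces $L_4\neq0$. Stability of the branch then gives $L_4>0$.

It follows that $\eta^2\simeq-L_2/2L_4$ and that the free energy is lowered by $L_2^2/4L_4$ to leading order. Also $\partial\eta/\partial\Delta\propto|L_2|^{-1}$ on both sides of the line, and $\Delta\simeq4L_4\eta^3$ on it. For any transverse crossing, the exponents are
\begin{equation}
\alpha=\alpha'=0,\qquad\beta=\frac12,\qquad\gamma=\gamma'=1,\qquad\delta=3.
\end{equation}

\subsection{Absence of coexistence in six and more dimensions}

Let $n\ge4$. We first show that the spinodal always folds in the same direction. This allows us to deform every stable state into a static one.

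\subsubsection{Direction of the fold}

Consider a state with $z>1$, all $a_i>0$, $d_1<0$, $d_j>0$ for $j\ge2$, and $\mathcal D=0$. We prove the following property.

(F) \emph{Every other sufficiently close state with angular velocities $\tau\hO_i$, $\tau\ge1$, has a strictly smaller value of $g$.}

\paragraph{First derivatives.} Since no $d_i$ vanishes, the $a_i$ are locally functions of $z$ and $\tau X$. Eqs.~(\ref{rho}) and (\ref{Dlin}) give $A=-n'c'/K<0$, $B<0$ and
\begin{equation}
0<n+2A+\frac{2B}z=n'-2\Big(1+\frac{x_*}{z}\Big)|A|<n'.
\end{equation}
So at $\tau=1$ the constraint $\mathcal C=0$ is a smooth curve, with tangent $(\chi,\zeta)=(1,\theta)$ and $\theta>0$. Because $\mathcal D=0$, the function $\mathcal L=g+\lambda\mathcal C$ is stationary in $(X,z)$ for
\begin{equation}
\lambda=\frac{n'+1+2(1-x_*)|A|/z}{n'-2(1+x_*/z)|A|}>\frac{n+1}{n}.
\end{equation}
Stationarity in $X$ implies $\partial\mathcal L/\partial\ln\tau=n+1-n\lambda<0$.

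Let a dot denote the derivative along the straight line with direction $(1,\theta)$ in the $(\ln X,\ln z)$ plane. It suffices to prove $\ddot{\mathcal L}<0$. In that case $g$ has a nondegenerate maximum on the curve $\mathcal C=0$. The maximum persists for $\tau$ near one, and its value has derivative $\partial\mathcal L/\partial\tau<0$. This is (F).

With $q_i=-\ln\Xi_i$ and $h_i=q_i+\ln(1+p_i)$, we have
\begin{equation}
\ddot{\mathcal L}=-\frac{z\theta^2}{(z-1)^2}+(\lambda-1)\sum_i\ddot q_i+\sum_i\ddot h_i .\label{Ldd}
\end{equation}
We show that both sums are negative.

\paragraph{Second derivatives.} Drop the index $i$ and put
\begin{equation}
c=1+p+\theta,\quad e=\frac{c}{1+p},\quad \kappa=2+\theta,\quad u=\dot q=\frac{2xc}{d},\quad R=\frac{p(2u+\kappa)^2}{(1-p)^2}.
\end{equation}
The definition of $\hO$ reads $\frac12\ln x-h=\ln(zX\hO)$, and its right side is linear along the line. With $\xi=\dot x/x$, the first two derivatives of this equation give
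\begin{equation}
\xi=\frac{2(1+p)(u+e)}{1-p},\qquad \ddot h=\frac{\dot\xi}{2}=\frac{1+p}{1-p}(\ddot q+R).\label{hdd}
\end{equation}
From $u=x\xi/(1-x)$ we also have $\ddot q/u=\dot\xi/\xi+\xi+u$. Solving for $\ddot q$,
\begin{equation}
\ddot q=u\Big[\frac Re+\Big(1+\frac ue\Big)\frac{(3+p)u+2c}{1-p}\Big].\label{qdd}
\end{equation}

For fixed $u>0$ and $\theta$, these expressions for $\ddot q$ and $\ddot h$ increase with $p$. The spins $j\ge2$ have $u_j>0$ and $p_j<p_1$. We thus get upper bounds for both sums by replacing each $p_j$ with $p_1$ while keeping $u_j$. From now on $p$, $c$ and $e$ refer to the first spin.

Up to positive factors independent of $u$, $\ddot q$ and $\ddot h$ are then the cubics
\begin{align}
C_1(u)&=u\big[p(2u+\kappa)^2+(1-p)(u+e)\big((3+p)u+2c\big)\big],\\
C_2(u)&=(u+e)\big[p(2u+\kappa)^2+(1-p)u\big((3+p)u+2c\big)\big].
\end{align}
Note that $C_2=C_1+ep(2u+\kappa)^2$. Write either cubic as $C=\sum b_mu^m$. All $b_m$ are nonnegative, and
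\begin{equation}
b_3=3+2p-p^2,\qquad b_2\le4p\kappa+(5-3p)c.
\end{equation}
The constant term is $b_0=0$ for $C_1$ and $b_0=ep\kappa^2$ for $C_2$.

Let $U=\sum_{j\ge2}u_j$. The condition $\dot{\mathcal C}=0$ says that $u_1=-(n+U)$. Using $\sum_{j\ge2}u_j^m\le U^m$ for $m\ge1$, we find
\begin{equation}
\sum_iC(u_i)\le C(-n)+(N-1)b_0-(3nb_3-2b_2)\,U(n+U).\label{sum}
\end{equation}

\paragraph{Bounds on $\theta$ and $p$.} By eq.~(\ref{dC}), $\dot{\mathcal C}=0$ gives $(1+\theta)|A|=n/2+B/z<n/2$. Eliminating $B$ from $\dot g=0$ then yields
\begin{equation}
(\theta-2)\Big[\frac12+(1+\theta)|A|\Big]+\frac{\theta}{z-1}=\frac{(\theta+2)|A|}{z}.
\end{equation}
If $\theta>2$, multiply by $z$ and use $z>1$. This gives $(3\theta-2)/2<(4+2\theta-\theta^2)|A|$, and therefore
\begin{equation}
(3\theta-2)(1+\theta)<n(4+2\theta-\theta^2).
\end{equation}
For $\theta>2$ the left side increases and the right side decreases. Hence $\theta<7/3$ for $n=4,5$, $\theta<3$ for $6\le n\le28$, and $\theta<4$ for $n>28$. In each of these ranges,
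\begin{equation}
1+\theta\le\frac{5n}{6},\qquad (N-1)\kappa^2\le\frac{25n^2}{16}.\label{b1}
\end{equation}
Since $n\ge4$, the first inequality implies
\begin{equation}
e<n,\qquad\kappa\le\frac{13n}{12},\qquad c\le n\Big(\frac56+\frac p4\Big).\label{b2}
\end{equation}
Next, $x_1>p$ and $|u_1|\ge n$ give
\begin{equation}
4+p-\frac1p<3+p-\frac{1-p}{x_1}=\frac{2c}{|u_1|}\le\frac53+\frac p2,
\end{equation}
so that $p<2/5$.

\paragraph{Sign of the sums.} From (\ref{b2}) and $p<2/5$,
\begin{equation}
3nb_3-2b_2\ge2n\Big(\frac13-\frac p{12}-\frac{3p^2}{4}\Big)>0,\qquad (3+p)n-2c\ge n\Big(\frac43+\frac p2\Big).
\end{equation}
The second inequality and $e<n$ show that $C_1(-n)<0$. For $C_2$ we have
\begin{gather}
-\frac{C_2(-n)}{n-e}\ge n^2\Big[\frac{121p}{144}+(1-p)\Big(\frac43+\frac p2\Big)\Big]>\frac{5n^2}{4},\\
\frac{n-e}{ep}\ge\frac{2+9p}{p(10+3p)}>\frac54 .
\end{gather}
With (\ref{b1}), these give $-C_2(-n)>(N-1)ep\kappa^2$. The right side of (\ref{sum}) is thus negative for both cubics. By eq.~(\ref{Ldd}), $\ddot{\mathcal L}<0$, and (F) is proved.

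\subsubsection{Uniqueness of the stable state}

Let $\mathcal U$ be the open set of states with $z>1$, at most one $d_i\le0$, and $\mathcal J>0$. It contains every stable state with $\hG<0$. Both $(\hT,\hO_i)$ and $(g,\hO_i)$ are local coordinates on $\mathcal U$. We use the path lifting argument familiar from global inverse function theorems.

Start from a state in $\mathcal U$ whose $\hO_i$ are positive and distinct. Consider two kinds of path in $(g,\hO_i)$ space:

(I) $g$ decreases by a finite amount at fixed $\hO_i$;

(II) $g$ is fixed, and the angular velocities are $\tau\hO_i$ with $\tau$ decreasing from $1$ to $0$.

\noindent We claim that either path lifts to $\mathcal U$ over its whole length.

First, a lift stays in a compact subset of $\{z>1,\ |a_i|<1\}$. The upper bound on $g$ bounds $z$ from above. Spins with $d_i\ge0$ have $x_i<1/3$. If one spin, say the first, has $d_1<0$, then $\mathcal D<0$. Using $n'>3$ and $K<(6+4/z)c'$, we get
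\begin{equation}
\frac{|d_1|}{x_1}\le\frac1{|A|}<\frac{K}{n'c'}<2+\frac4{3z}.
\end{equation}
The left side tends to $2+2/z$ as $x_1\to1$, so $x_1$ stays away from one. Then $X$ is bounded away from zero, and the lower bound on $g$ keeps $z$ away from one.

A lift that cannot be continued must therefore have a limit point outside $\mathcal U$. At that point $\mathcal J\ge0$ and at most one $d_i$ is negative. The point is not static, since static states belong to $\mathcal U$. So its angular velocities are positive and distinct. The same is then true of its $a_i$, and at most one $d_i$ vanishes. By (a) and (b), the only remaining possibility is that one $d_i$ is negative, the others are positive, and $\mathcal D=0$. But the lift approaches this point either from larger $g$ at equal angular velocities, or from larger $\tau$ at equal $g$. Both contradict (F), which proves the claim.

Now suppose that two distinct states $Q_1,Q_2\in\mathcal U$ have the same $(\hT,\hO_i)$. Since these are local coordinates, a small common shift makes the $|\hO_i|$ nonzero and distinct while keeping $Q_1\neq Q_2$. Reflections make the $\hO_i$ positive. Assume $g(Q_2)\ge g(Q_1)$, and follow path (I) from $Q_2$ to a state $Q_2'$ with $g(Q_2')=g(Q_1)$.

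The lifts of path (II) from $Q_1$ and from $Q_2'$ end at the same static black hole, because $g$ increases strictly with $z$ when all $a_i=0$. Two lifts through a local diffeomorphism that agree at one point coincide, so $Q_2'=Q_1$. By eq.~(\ref{G}), $\hT$ decreases strictly along path (I). As $\hT(Q_1)=\hT(Q_2)$, that path has zero length, and $Q_1=Q_2$. This is a contradiction.

Hence \emph{for $D\ge6$ there is at most one stable black hole with $\hG<0$ for each $(\hT,\hO_1,\dots,\hO_N)$.}

\section{Phase structure on $(P,\hat V)$ section}

We return to $D=4$, fix $J>0$, and restore $\nu=l^{-2}=8\pi P/3$. Eq.~(\ref{mass4}) becomes
\begin{equation}
4s\hM^2=(s+\nu s^2)^2+4J^2,\qquad \hat V=\frac{\partial\hM}{\partial P}=\frac{2\pi s^2(1+\nu s)}{3\hM}.
\end{equation}
Lee, Lee and Thakur \cite{LLT} treated the standard mass by writing the double tangent condition as a perfect square, the device also used in eq.~(\ref{id4}). There it leads to a quartic equation. For $\hM$ square roots suffice. Put
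\begin{equation}
y=\sqrt{32\pi PJ/3},\qquad \psi=\sqrt{1-2y+2y^2}-y .
\end{equation}
Then $(1+\psi-y)^2=2\psi(1+\psi)$ and $1-\psi^2-y^2=2y(1+\psi-y)$. For $\psi>0$, comparison of coefficients gives
\begin{equation}
4s\big[\hM^2-(F+\pi\hT s)^2\big]=(\nu s^2-\psi s+2J)^2,\label{idP}
\end{equation}
where
\begin{equation}
\hT=\sqrt{\frac{4P(1+\psi)}{3\pi}},\qquad F=\sqrt{J\psi}.\label{coexP}
\end{equation}
The roots $s_\pm=(\psi\pm\sqrt{\psi^2-2y^2})/2\nu$ are positive and distinct exactly when
\begin{equation}
y<y_c=\frac{1}{1+\sqrt{2+2\sqrt2}}.
\end{equation}
This time the tangent lies below $\hM$, so $s_\pm$ are the two global minima of $\hM-\hT S$. Eq.~(\ref{coexP}) is therefore the coexistence curve of a first order transition.

There is no other transition, as the counting argument of \cite{LLT} shows. For $f=\hM^2$, the sign of $\partial_s^2\hM$ is that of $E=2ff''-f'^2$. The derivative $E'=2ff'''$ changes sign only at $s^2=2J/\nu$, so $\hM$ has at most one concave interval. The minimum of $E$ is $(7y^4+8\sqrt2y^3+6y^2-1)/16$. It increases with $y$ and vanishes at $y_c$, where the contact in eq.~(\ref{idP}) is of fourth order. Thus $\hM$ is strictly convex for $y\ge y_c$.

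The critical point is
\begin{equation}
P_c=\frac{3y_c^2}{32\pi J}\approx\frac{0.002919}{J},\qquad
\hT_c=\frac{y_c}{2\pi}\sqrt{\frac{1+\sqrt2y_c}{2J}}\approx\frac{0.04227}{\sqrt J},\qquad
s_c=\frac{2\sqrt2J}{y_c}.
\end{equation}
This gives $\hat V_c\approx112.1J^{3/2}$, in place of the slow rotation estimate $129.6J^{3/2}$ of \cite{LWZ}.

\section{Discussion}

The phase structure seen by rotating observers depends on the dimension. In four dimensions the critical point of \cite{LWZ} is the end of an exactly solvable equal area curve, but the states on that curve are unstable. The liquid-gas transition occurs only at fixed $J$. In five dimensions, stable black holes do coexist at fixed angular velocities, and they are distinguished by the sign of $J_1-J_2$. In every higher dimension the stable black hole of negative free energy is unique, whatever the spins. So for $D\ne5$ there is no coexistence of stable Kerr-AdS phases beyond the Hawking-Page point $r_+=l$.

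Two limits of these results should be noted. At fixed angular velocities, stability is meant locally and within the Kerr-AdS family, since $\mathcal G$ has no global minimum in a rotating bath. Also, for $D\ge5$ we have not classified the states with $r_+\le l$. These never have lower free energy than thermal AdS.

\end{document}
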